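\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\tt arXiv:#1}}
\newcommand{\moniker}[1]{{\em (#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\def\cc{\mathbf{c}}
\def\dd{\mathbf{d}}
\def\kk{\mathbf{k}}
\def\pp{\mathbf{p}}
\def\qq{\mathbf{q}}
\def\rr{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\uu{\mathbf{u}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\zero{\mathbf{0}}
\def\Net{\mathcal{N}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Halting of Abelian Networks by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

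\begin{abstract}
We give a short proof of the theorem of Bond and Levine that a finite abelian
network halts on all inputs exactly when its production matrix has spectral
radius less than $1$. The output of the network is an increasing function that
is affine on a grid, and the two directions of the theorem follow by rounding
up and rounding down to that grid.
\end{abstract}

\maketitle

\section{Introduction}

When automata exchange messages without a common clock, the result usually
depends on who acts first. The \emph{abelian networks} of Dhar \cite{Dha99} and
Bond and Levine \cite{BL1} obey a commutativity rule that removes this
dependence. Sandpiles and rotor walks are the standard examples. The rule does
not guarantee that there is a result, since messages may circulate forever.

To decide whether this happens on a given input is hard already for
chip-firing. Tardos \cite{Tar88} treated undirected graphs and Bj\"orner and
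Lov\'asz \cite{BL92} directed ones; on directed multigraphs the problem is
NP-complete \cite{FL16}. Halting on \emph{every} input, by contrast, is a
matter of linear algebra. Gabrielov \cite{Gab94} showed this for toppling
networks. Bond and Levine \cite[Theorem~5.6]{BL2} then proved that any finite
abelian network halts on all inputs to initial state $\qq$ if and only if every
eigenvalue of its \emph{production matrix} $P_\qq$ has absolute value less
than~$1$. This matrix records how many letters of each type are sent, in the
long run, per letter read.

Their proof develops the theory of finite commutative monoid actions to show
that halting and $P_\qq$ are both constant on certain classes of states. It
uses Dickson's lemma to extract a self-sustaining configuration, called an
amplifier, from an infinite execution, and the Perron--Frobenius theorem to
build an amplifier from an eigenvalue. The same argument is summarized in
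\cite{BL3}, and we know of no other proof of the general theorem. A stochastic
analogue, conjectured in \cite{GL21}, was recently proved by random walk
methods in \cite{KKS26}.

The proof below needs none of these tools. Let $F(\uu)$ count the letters sent
when the letters counted by $\uu$ are read. Then $F$ is increasing, and the
pigeonhole principle provides a grid on which $F$ is affine with linear part
$P_\qq$. Rounding $\uu$ up to the grid bounds the length of every legal
execution. Rounding it down turns one halting execution into a positive vector
that $P_\qq$ shrinks in every coordinate. Each direction takes one chain of
inequalities, and the only outside fact used is the convergence criterion for
powers and geometric series of a matrix. The argument also yields a single
explicit input on which halting can be tested.

The closest earlier work is that of Holroyd, Levine and Winkler
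\cite[Theorem~2.4]{HLW19}, who show that the output of a finite abelian
processor is a linear function plus an eventually periodic one. Our
Lemma~\ref{l.grid} is a weak form of their observation; for halting they refer
to \cite{BL2}. The description of halting by an inequality between $\uu$ and
$F(\uu)$ comes from \cite{BL1}. Rounding to a lattice appears in
\cite[Theorem~4.2]{BL3}, where it estimates the running time of a network
already known to halt. Our contribution is to see that monotonicity and
rounding suffice for the criterion itself.

\subsection*{Outline}
Section~\ref{s.background} records two facts about nonnegative matrices.
Sections~\ref{s.networks} and~\ref{s.production} define abelian networks and
the production matrix, and Section~\ref{s.halting} completes the proof.
Section~\ref{s.choices} specializes the criterion to irreducible networks and
gives the test input. Section~\ref{s.concluding} discusses the limits of the
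method.

\section{Mathematical background}
\label{s.background}

Vectors are compared coordinatewise, and $\yy<\zz$ means that the inequality is
strict in \emph{every} coordinate. We write $\N=\{0,1,\ldots\}$, and $1_a$ for
the basis vector indexed by $a$.

The spectral radius $\rho(P)$ of a square matrix is the largest absolute value
of an eigenvalue. Recall that $\rho(P)<1$ if and only if $P^m\to 0$, and that
then $(I-P)^{-1}=\sum_{m\geq 0}P^m$ \cite[\S5.6]{HJ90}. The following
consequences are standard.

\begin{lemma}
\label{l.matrix}
Let $P$ be a square matrix with nonnegative entries.
\begin{enumerate}
\item[(i)] If $\rho(P)<1$ and $\uu\leq\cc+P\uu$, then $\uu\leq(I-P)^{-1}\cc$.
\item[(ii)] If $P\kk<\kk$ for some $\kk\geq\zero$, then $\rho(P)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiply $(I-P)\uu\leq\cc$ by the nonnegative matrix $\sum_{m\geq0}P^m$.

(ii) We have $\kk>\zero$, and $P\kk\leq\theta\kk$ for some $0\leq\theta<1$.
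Hence $P^m\kk\leq\theta^m\kk\to\zero$. As $P^m$ is nonnegative and $\kk>\zero$,
this forces $P^m\to0$.
\end{proof}

\section{Abelian networks}
\label{s.networks}

A \emph{finite abelian network} $\Net$ has a processor at each vertex $v$ of a
finite directed graph. The processor has a finite alphabet $A_v$ and a finite
state space $Q_v$. On reading a letter it updates its state and sends a word
along each outgoing edge, written in the alphabet of the recipient. The new
state and the words sent are determined by the letter and the old state. The
\emph{abelian} condition is that reordering the letters a processor reads
changes neither its final state nor the number of copies of each letter it
sends along each edge.

Put $A=\bigsqcup_v A_v$ and $Q=\prod_v Q_v$. Reading $a\in A_v$ defines a map
$t_a:Q\to Q$ that affects only coordinate $v$, and these maps commute. For a
word $w$ in the alphabet $A$, let $|w|\in\N^A$ be its vector of letter counts.
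Suppose that, starting in state $\qq$, the letters of $w$ are read in turn,
each by the processor it belongs to. By the abelian condition, the final state
and the total number of letters of each type sent depend only on $\qq$ and
$\uu=|w|$. Denote them by
\[ t(\uu)\qq\in Q \qquad\text{and}\qquad N(\uu,\qq)\in\N^A, \]
where $t(\uu)=\prod_a t_a^{\uu_a}$. Reading one word after another gives
\begin{equation}
\label{e.concat}
N(\uu+\yy,\qq)=N(\uu,\qq)+N(\yy,t(\uu)\qq).
\end{equation}

From now on fix the initial state $\qq$, and write $F(\uu)=N(\uu,\qq)$. The
last term of \eqref{e.concat} is nonnegative, so \emph{$F$ is increasing}.

An \emph{input} is a vector $\xx\in\N^A$ of letters waiting to be read, and an
\emph{execution} is a word $w$. After $w$ is read, the vector of waiting
letters is $\xx+F(\uu)-\uu$, where $\uu=|w|$. The execution is \emph{legal} if
a copy of each of its letters is waiting when its turn comes, and
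\emph{complete} if at the end no coordinate of this vector is positive. Thus
\begin{align}
w\text{ legal} &\implies \uu\leq\xx+F(\uu), \label{e.legal}\\
w\text{ complete} &\iff \uu\geq\xx+F(\uu). \label{e.complete}
\end{align}
We say that $\Net$ \emph{halts} on input $\xx$ if there is no infinite word all
of whose prefixes are legal. A legal execution that is not complete can be
extended by a waiting letter. So if $\Net$ halts on $\xx$, then $\xx$ has a
complete legal execution.

\begin{remark}
The definition of halting in \cite{BL2} also mentions that all complete legal
executions have the same letter counts. This holds automatically, by the least
action principle \cite[Lemma~4.3]{BL1}: the count $\uu$ of a legal execution is
at most the count $\zz$ of any complete one. The proof is an induction on
length. If $\uu\leq\zz$ and a letter $a$ is waiting, then
$\uu_a<\xx_a+F(\uu)_a\leq\xx_a+F(\zz)_a\leq\zz_a$, so $\uu+1_a\leq\zz$. We will
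not use this principle again.
\end{remark}

\section{Production matrix}
\label{s.production}

\begin{definition}
\label{d.reset}
A \emph{reset pair} for $\qq$ consists of vectors $\bs,\dd\in\N^A$ with
$\dd>\zero$ such that the state $\rr=t(\bs)\qq$ satisfies
\[ t_a^{\dd_a}\rr=\rr \qquad\text{for all } a\in A. \]
Its \emph{production matrix} is the nonnegative $A\times A$ matrix $P$ with
columns
\[ P1_a=\frac{1}{\dd_a}\,N(\dd_a1_a,\rr). \]
\end{definition}

The matrix $P_\qq$ of Bond and Levine \cite[\S4.2]{BL2} is of this form, as one
sees by unwinding its definition. Let $e_v$ be the product of all idempotent
maps in the monoid generated by the $t_a$ with $a\in A_v$. For a state $\pp$,
let $\widehat{\pp}$ be the result of applying every $e_v$ to $\pp$. Then
$P_\qq$ is defined as the linear map satisfying
\begin{equation}
\label{e.BL}
P_\qq\kk=N(\kk,\widehat{\qq})
\quad\text{for each $\kk\in\N^A$ such that $t(\kk)$ fixes every $\widehat{\pp}$.}
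\end{equation}
Each $e_v$ is a composition of maps $t_a$, so $\widehat{\qq}=t(\bs)\qq$ for
some $\bs$. Since $Q$ is finite, some power $t_a^{\dd_a}$ with $\dd_a\geq1$ is
idempotent. For $a\in A_v$ this power is a factor of $e_v$, so it fixes every
$\widehat{\pp}$. Hence $(\bs,\dd)$ is a reset pair, and \eqref{e.BL} with
$\kk=\dd_a1_a$ says that its production matrix is $P_\qq$.

We will prove the halting criterion for every reset pair, so we do not need to
know that different pairs give the same matrix (they do, by
Lemma~\ref{l.loops}). Given a reset pair, let
\[ \Lambda=\{\kk\in\N^A : \dd_a \text{ divides } \kk_a \text{ for all } a\in A\}. \]

\begin{lemma}
\label{l.grid}
\moniker{Affine On A Grid}
$F(\bs+\kk)=F(\bs)+P\kk$ for all $\kk\in\Lambda$.
\end{lemma}

\begin{proof}
Reading $\bs$ sends $F(\bs)$ and leads to state $\rr$. Now read $\kk$ in blocks
of the form $\dd_a1_a$. Each such block starts and ends in state $\rr$ and
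sends $P(\dd_a1_a)$.
\end{proof}

\section{Halting criterion}
\label{s.halting}

\begin{theorem}
\label{t.halting}
\moniker{Halting Criterion}
Let $\Net$ be a finite abelian network with initial state $\qq$, and let $P$ be
the production matrix of a reset pair $(\bs,\dd)$ for $\qq$. The following are
equivalent.
\begin{enumerate}
\item $\Net$ halts on all inputs to initial state $\qq$.
\item The input $\bs+\dd$ has a complete execution.
\item Every eigenvalue of $P$ has absolute value less than $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): An input on which $\Net$ halts has a complete execution.

(2) $\Rightarrow$ (3): By \eqref{e.complete} there is $\uu\in\N^A$ with
$\uu\geq\bs+\dd+F(\uu)$. In particular $\uu\geq\bs$, so we can round down:
choose $\kk\in\Lambda$ with $\bs+\kk\leq\uu<\bs+\kk+\dd$. By
Lemma~\ref{l.grid} and the monotonicity of $F$,
\[ P\kk\;\leq\;F(\bs+\kk)\;\leq\;F(\uu)\;\leq\;\uu-\bs-\dd\;<\;\kk. \]
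So $\rho(P)<1$ by Lemma~\ref{l.matrix}(ii).

(3) $\Rightarrow$ (1): Let $\uu=|w|$, where $w$ is a legal execution for an
input $\xx$. This time round up: choose $\kk\in\Lambda$ with
$\uu\leq\kk\leq\uu+\dd$. By \eqref{e.legal}, monotonicity and
Lemma~\ref{l.grid},
\[ \uu\;\leq\;\xx+F(\uu)\;\leq\;\xx+F(\bs+\kk)\;\leq\;\xx+F(\bs)+P\dd+P\uu. \]
Lemma~\ref{l.matrix}(i) gives
\begin{equation}
\label{e.bound}
\uu\leq(I-P)^{-1}\bigl(\xx+F(\bs)+P\dd\bigr).
\end{equation}
The right side does not depend on $w$, so the legal executions for $\xx$ have
bounded length.
\end{proof}

For the reset pair obtained from \eqref{e.BL} we have $P=P_\qq$, and the
equivalence of (1) and (3) is \cite[Theorem~5.6]{BL2}.

\begin{example}
In a toppling network with matrix $L$, vertex $v$ counts its letters modulo
$L_{vv}$ and sends $-L_{uv}$ letters to each $u\neq v$ whenever the count
returns to $0$. We may take $\bs=\zero$ and $\dd_v=L_{vv}$. For a complete
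legal execution of the input $\dd$, the vector $\kk$ in the proof has
coordinates $L_{vv}\yy_v$, where $\yy_v$ is the number of times $v$ topples.
The inequality $P\kk<\kk$ then reads $L\yy>\zero$, which is the familiar
condition for $L$ to be a toppling matrix \cite[\S13]{PS04}.
\end{example}

\section{Irreducible networks; a test input}
\label{s.choices}

To state the criterion without reference to an initial state, we need to
compare production matrices. The first step in the next proof is
\cite[Lemma~4.2]{BL2}, which we prove again.

\begin{lemma}
\label{l.loops}
Let $P$ be the production matrix of a reset pair $(\bs,\dd)$ for $\qq$, and let
$\pp=t(\yy)\qq$ for some $\yy\in\N^A$. If $t(\kk)\pp=\pp$, then
$N(\kk,\pp)=P\kk$. Consequently, every reset pair for $\qq$ or for a state
$t_a\qq$ has production matrix $P$.
\end{lemma}

\begin{proof}
If $t(\kk')$ fixes a state $\pp'$, then expanding $N(\kk'+\zz,\pp')$ by
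\eqref{e.concat} in both orders gives $N(\kk',\pp')=N(\kk',t(\zz)\pp')$ for all
$\zz\in\N^A$. Let $m=\prod_a\dd_a$, so that $m\kk\in\Lambda$. The map $t(m\kk)$
fixes both $\pp$ and $\rr=t(\bs)\qq$, and $t(\bs)\pp=t(\yy)\rr$. Therefore
\[ mN(\kk,\pp)=N(m\kk,\pp)=N(m\kk,t(\bs)\pp)=N(m\kk,\rr)=mP\kk, \]
where the last equality is Lemma~\ref{l.grid}. For the final assertion, note
that each column of the other matrix is a multiple of some $N(\kk,\pp)$ of this
kind, with $\kk$ a multiple of the corresponding basis vector.
\end{proof}

Taking $\pp=\widehat{\qq}$ also confirms that a linear map satisfying
\eqref{e.BL} exists.

A processor is \emph{irreducible} if its state space cannot be split into two
nonempty sets, each mapped into itself by all of its transitions.

\begin{corollary}
\moniker{Irreducible Networks}
If every processor of a finite abelian network $\Net$ is irreducible, then
$P=P_\qq$ does not depend on $\qq$, and $\Net$ halts on all inputs if and only
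if $\rho(P)<1$.
\end{corollary}

\begin{proof}
Fix all coordinates of $\qq$ except $\qq_v$. By Lemma~\ref{l.loops}, the
transitions at $v$ map each level set of the function $\qq_v\mapsto P_\qq$ into
itself. By irreducibility this function is constant. Changing one coordinate at
a time shows that $P_\qq$ is the same for all $\qq$, and
Theorem~\ref{t.halting} applies.
\end{proof}

The test input in Theorem~\ref{t.halting}(2) can be replaced by one that
depends only on the sizes of the processors.

\begin{corollary}
\label{c.test}
\moniker{One Input Suffices}
A finite abelian network halts on all inputs to initial state $\qq$ if and only
if, from state $\qq$, it halts on the input $\xx$ given by $\xx_a=\#Q_v$ for
$a\in A_v$.
\end{corollary}

\begin{proof}
For $a\in A_v$, two of the states $t_a^j\qq$ with $0\leq j\leq\#Q_v$ coincide.
So $t_a^{\bs_a+\dd_a}\qq=t_a^{\bs_a}\qq$ for some $\bs_a\geq0$ and $\dd_a\geq1$
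with $\bs_a+\dd_a\leq\#Q_v$. Applying $\prod_{b\neq a}t_b^{\bs_b}$ to both
sides shows that $(\bs,\dd)$ is a reset pair. Since $\bs+\dd\leq\xx$, a
complete execution for $\xx$ is complete for $\bs+\dd$ by \eqref{e.complete}.
Now apply Theorem~\ref{t.halting}.
\end{proof}

The number $\#Q_v$ cannot be lowered in general. Take one processor with a
loop, one letter and states $\Z/n\Z$. Let it add $1$ to its state on each
letter and send itself $n$ letters whenever it returns to $0$. From state $0$
it halts on $n-1$ letters but not on $n$.

\section{Concluding remarks}
\label{s.concluding}

\subsection*{Infinite state spaces}
Finiteness of $Q$ was used only to obtain a reset pair, so
Theorem~\ref{t.halting} holds for any abelian network with finite alphabet and
any initial state that has one. It is not enough that the limits
$\lim_n F(n1_a)/n$ exist. The oil and water model of \cite{BL1}, on one vertex
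with one loop of each type, has $F(i,j)=\min(i,j)\cdot(1,1)$. Both limits
vanish, yet the input $(1,1)$ reproduces itself forever. What condition on the
growth of $F$ should replace $\rho(P)<1$ for such networks?

\subsection*{Small inputs}
When $\rho(P)<1$, inequality \eqref{e.bound} bounds the running time on every
input. When $\rho(P)\geq1$, Theorem~\ref{t.halting} and \eqref{e.complete} show
that no input $\xx\geq\bs+\dd$ halts. Rounding does not decide the remaining
inputs, and by \cite{FL16} one should not expect an equally simple criterion
for them.

\end{document}
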